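\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\K{\mathbb{K}}
\def\M{\mathbb{M}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cD{\mathcal{D}}
\def\cI{\mathcal{I}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cP{\mathcal{P}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\fp{\mathfrak{p}}
\def\ep{\varepsilon}
\def\fy{\varphi}
\def\vt{\vartheta}
\def\db{\bar\partial}
\def\dd{\mathrm{d}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{An approximation theorem for functional equations\\ and multisummability in Carleman classes}
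\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an approximation theorem of Artin type for summability in Carleman ultraholomorphic classes. Every formal power series solution of an arbitrary system of analytic differential-difference equations with real shifts is a limit of multisummable formal solutions, whose sums solve the system in a sector. Nothing is assumed about the number of equations or about their linearization. The coefficients may be $\M$-summable for any sequence $\M$ admitting a nonzero proximate order. For one unknown, the shifts may be replaced by arbitrary real parabolic germs, which need not commute, and the formal solution itself is multisummable.
\end{abstract}

\section{Introduction}

Summability in Carleman ultraholomorphic classes was introduced by A.~Lastra, S.~Malek and J.~Sanz~\cite{LMS} in order to give an analytic meaning to formal solutions of functional equations which escape the Gevrey scale. J.~Jim\'enez-Garrido, J.~Sanz and G.~Schindl~\cite{JSS} described the sequences admitting a nonzero proximate order, to which that theory applies, and the corresponding multisummability was developed in~\cite{JKLS}. The model for the applications of these tools is the following result, due to J.~\'Ecalle and B.L.J.~Braaksma. We place the singular point at infinity.

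\begin{theo}[\cite{Br}; see also \cite{RS}]\label{thBr}
Every formal power series solution of a system $y'=w^NF(1/w,y)$, with $F$ holomorphic, is multisummable with finitely many Gevrey levels, and its sums solve the system.
\end{theo}

For difference equations a new level, called $1^+$, appears, and Gevrey multisummability is no longer enough. Nonlinear systems without this level were treated in~\cite{BF}, and a class of linear systems with it in~\cite{BFI}. G.K.~Immink~\cite{Im08,Im11} then proved, under very general conditions, that formal solutions of nonlinear difference systems are accelero-summable in the sense of \'Ecalle~\cite{Ec}. The introduction of~\cite{JKLS} points out that the coexistence of the levels $1$ and $1^+$ calls for a modified notion of Carleman summability.

All these results concern systems with as many equations as unknowns, which are either purely differential or purely of difference type. For a general system one cannot expect every formal solution to be summable, as $y_1'=y_2$ shows. The right question is the one M.~Artin~\cite{Ar} answered for analytic equations: can formal solutions be approximated by solutions having an analytic meaning? For algebraic ordinary differential equations, J.~Denef and L.~Lipshitz~\cite{DL} proved that they can be approximated by differentially algebraic series.

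Our aim is to answer this question for analytic differential-difference systems. We write $\K_p=\C((w^{-1/p}))$, and $\deg$ denotes the largest exponent in a series. Multisummable series are introduced in Definition~\ref{defSum}. They are finite sums of series having Carleman asymptotics in regions of critical opening. The \emph{admissible} functions of Definition~\ref{defAdm} include the functions $F(w,Y)$ holomorphic in $(1/w,Y)$ near the point determined by the formal solution, and the polynomials in $Y$ with multisummable coefficients.

\begin{theo}\label{thA}
Let $\hat y\in\K_p^n$ be a formal solution of a finite system
\begin{equation}\label{eqSystem}
F_e\big(w,(y_l^{(i)}(w+\tau_j))_{l,i,j}\big)=0,\qquad e=1,\dots,e_0,
\end{equation}
where the $F_e$ are admissible and the $\tau_j$ are real. For every $N$ there exists a formal solution $\tilde y\in\K_p^n$, with multisummable components, such that $\deg(\tilde y-\hat y)<-N$. The sums of $\tilde y$ are holomorphic solutions of \eqref{eqSystem} in a sector around the positive real axis.
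\end{theo}

So, a system which can be solved formally can be solved analytically, and isolated formal solutions are multisummable. The system may be overdetermined, underdetermined or degenerate, and the shifts may be incommensurable.

With only one unknown, we can allow much more general arguments. A \emph{parabolic germ} is a convergent series $\fy\in\K:=\bigcup_p\K_p$ with $\deg(\fy-w)<1$.

\begin{theo}\label{thB}
Let $\fy_0,\dots,\fy_J$ be distinct parabolic germs whose differences have real leading coefficients. If $\hat y\in\K$ satisfies
$$F\big(w,(\hat y^{(i)}\circ\fy_j)_{i,j}\big)=0$$
for a nonzero admissible $F$, then $\hat y$ is multisummable, and its sums solve the equation.
\end{theo}

The proof of Theorem~\ref{thB} uses no normal forms and no Borel transforms. We pair formal series with polynomials, in the spirit of the duality in J.-P.~Ramis' index theorems~\cite{Ra}. Summability becomes a weighted estimate for the transposed operator, which we obtain by the maximum point argument of Wiman--Valiron theory~\cite{Ha}. The main task, in Section~\ref{secLinear}, is to construct a weight whose gradient avoids the zeros of the symbol. Nonlinear terms are handled in Section~\ref{secScalar} with E.M.~Dyn'kin's almost holomorphic extensions~\cite{Dy}. Theorem~\ref{thA} is proved in Section~\ref{secSystems}, where we adapt the characteristic sets of J.F.~Ritt~\cite{Ri} to a ring of analytic germs. A final example shows that the coefficients cannot be allowed to be $\M$-summable for an arbitrary strongly regular $\M$.

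We make no attempt to minimize the set of levels or to maximize the sector. In these two respects, Theorem~\ref{thBr} and the results in~\cite{Im11} are more precise for the equations they cover.

\section{Preliminaries}

\subsection{Sequences, regions and multisummable series}

We put $r=|w|$, $\vt=\arg w$ and $\ell=\log r$. Functions and regions are only considered for large $r$. Given $p$, $\xi=w^{1/p}$ is a coordinate on the $p$-fold cover $\Sigma$ of the punctured plane, and we enlarge $p$ when convenient. The symbols $\partial$, $\db$ and $dA$ refer to $w$. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$.

The sequence $\M_{\alpha,\beta}=(n!^\alpha\prod_{m\le n}\log^\beta(e+m))_n$ is strongly regular and admits a nonzero proximate order. Its quotients are comparable to $n^\alpha\log^\beta n$, and its associated function is comparable to $r^{1/\alpha}\ell^{-\beta/\alpha}$ (see~\cite{JSS}). A function $f$ has $\sum c_lw^{-l/p}$ as its \emph{$\M$-asymptotic expansion} in a region if, in that region,
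$$\Big|f(w)-\sum_{l<n}c_lw^{-l/p}\Big|\le CA^nM_{\lceil n/p\rceil}r^{-n/p},\qquad n\ge0.$$

Fix $\theta>4$. For $k>0$ and $|k\vt|<\pi$ we set $z=w^k$ and $s_k=z(\log z+i\theta)$. We attach to $k$ two \emph{levels}, each with a sequence, a function $\omega$ comparable to its associated function, and a margin depending on a small $\eta>0$:
$$\begin{array}{llll}
k^-:&\M_{1/k,1/k},&\omega=r^k/\ell,&q_k^-=(2+\eta)r^k;\\[2pt]
k^+:&\M_{1/k,0},&\omega=r^k,&q_k^+=\eta r^k.
\end{array}$$
Their regions are
$$\Omega_k^\pm(\eta)=\{w:\ |k\vt|<\pi,\ \Re s_k>-q_k^\pm\}.$$
On the boundary of either region $|k\vt|\to\pi/2$, so the opening is the critical one for the sequence. Regions like $\Omega_1^+$ play a central role in~\cite{Im08,Im11}.

Given a finite set $\cK\subset(0,\infty)$, we list its levels in increasing order, with $k^-$ before $k^+$. We denote their data by $\M_j$, $\omega_j$ and $\Omega_j$, $1\le j\le n$. The regions decrease with $j$. We put $\Omega_0=\Sigma$, with $p\ge1/\min\cK$, and $\omega_{n+1}=\infty$.

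\begin{defi}\label{defSum}
A series $\hat f\in\K$ is \emph{$(\cK,\theta)$-summable} if, for some $\eta>0$, one has $\hat f=\hat f_1+\dots+\hat f_n$, where $\hat f_j$ is the $\M_j$-asymptotic expansion of a holomorphic function $f_j$ in $\Omega_j(\eta)$. The function $f_1+\dots+f_n$, considered near the positive real axis, is the \emph{$\theta$-sum} of $\hat f$.

We call $\hat f$ \emph{multisummable} if there is a set $\cK$ for which this holds for all $\theta>4$ outside a countable set. The same definitions apply to series with coefficients in a Banach space.
\end{defi}

The set $\cK$ can always be enlarged. Statements about sums are meant for all $\theta>4$ outside a countable set.

\begin{rema}\label{remM}
Suppose that the quotients $m_n=M_{n+1}/M_n$ satisfy
\begin{equation}\label{eqLimit}
\lim_{n\to\infty}\frac{\log m_n}{\log n}=\omega(\M)<\infty.
\end{equation}
This holds if $\M$ admits a nonzero proximate order~\cite[Cor.~3.10 and Remark~4.15]{JSS}. A series which is $\M$-summable in direction $0$, in the sense of~\cite{LMS}, has $\M$-asymptotics in a sector of opening $\pi\gamma$ with $\gamma>\omega(\M)$. If $\omega(\M)<1/k<\gamma$, it has Gevrey asymptotics of order $1/k$ in $\Omega_k^+$. So it is multisummable, with the same sum.
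\end{rema}

\subsection{Almost holomorphic representatives}

A function is \emph{almost holomorphic} if it is continuous and its distributional $\db$ derivative is locally bounded. Such functions belong to $W^{1,t}_{\rm loc}$ for all finite $t$, so the usual chain rules apply.

\begin{defi}
A \emph{representative} of $\hat f$ is an almost holomorphic function $u$ on $\Sigma$ which has $\hat f$ as its asymptotic expansion, uniformly in $\vt$, and satisfies for some $\eta>0$
\begin{equation}\label{eqRep}
|\db u|\lesssim e^{-\eta\omega_{j+1}}\quad\text{in }\Omega_j(\eta),\qquad 0\le j\le n.
\end{equation}
If $\kappa>\max\cK$ and \eqref{eqRep} only holds with $\omega_{n+1}$ replaced by $r^\kappa/\ell$, we call $u$ a \emph{$\kappa$-representative}.
\end{defi}

\begin{lemma}\label{lemRep}
A series is $(\cK,\theta)$-summable if, and only if, it has a representative. Its $\theta$-sums are the restrictions of its representatives to $\Omega_n$.
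\end{lemma}

\begin{proof}
Let $u$ be a representative. After subtracting the polar part and cutting off, $u$ is bounded in the $\xi$-plane. So, up to a constant, it is the Cauchy transform of $g=\partial u/\partial\bar\xi$. Let $g_j$ be the restriction of $g$ to $\Omega_{j-1}\setminus\Omega_j$, a part with compact support being added to any of them. The Cauchy transform $f_j$ of $g_j$ is holomorphic in $\Omega_j$. Expanding the kernel, we see that its remainder of order $m$ is at most $C|\xi|^{-m}\sup_\zeta(1+|\zeta|)^{m+3}|g_j(\zeta)|$. By \eqref{eqRep}, $f_j$ has $\M_j$-asymptotics.

Conversely, let $\hat f_j=\sum c_lw^{-l/p}$ be as in Definition~\ref{defSum}. Take a smooth $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and put
$$\tilde f_j=\sum_lc_lw^{-l/p}\chi(\delta\omega_j(r)-l).$$
If $\delta$ is small and $l\le\delta\omega_j(r)+1$, then $A^lM_{\lceil l/p\rceil}r^{-l/p}\lesssim re^{-l}$. Hence $\tilde f_j$ is asymptotic to $\hat f_j$, and $\db\tilde f_j$ and $f_j-\tilde f_j$ are $O(e^{-\delta\omega_j/2})$ where they are defined. Let $\chi_j$ be a cut-off function with support in $\Omega_j(\eta)$, equal to $1$ in $\Omega_j(\eta/2)$, and with polynomially bounded gradient. Then $\sum_j(\chi_jf_j+(1-\chi_j)\tilde f_j)$ is a representative.
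\end{proof}

Fix a smooth radial function $b$, of integral one, supported in the unit disc. Convolution with $b$ does not change holomorphic functions, and so it does not change asymptotic expansions. Displacements of size $O(r^{1-\delta})$ send $\Omega_j(\eta/2)$ into $\Omega_j(\eta)$. Therefore we may assume that representatives are smooth, and that every derivative of $\db u$ satisfies \eqref{eqRep}.

We now prove a version of the relative Watson lemma of B.~Malgrange and J.-P.~Ramis~\cite{MR}. The factor $e^{-g}$ below comes from the classical similarity principle.

\begin{lemma}\label{lemPL}
Let $s$ be $s_k$ or $s_k/\log z$, and $H=\{r>r_0,\ |k\vt|<\pi,\ \Re s>0\}$ with $r_0$ large. Let $V$ be convex and increasing in $[0,\infty)$, with $V(0)=0$. Suppose that $u$ is almost holomorphic near $\overline H$ and that, in $H$,
$$|u|\le Ce^{-\epsilon|s|/\log|s|},\qquad|\db u|\le Cr^{-3}e^{-V(\Re s)}.$$
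Then $|u|\le C'e^{-V(\Re s-c)/2}$ wherever $\Re s>c$. The constants $C'$ and $c$ do not depend on $V$.
\end{lemma}

\begin{proof}
Let $E\subset H$ be the open set where $|u|>e^{-V(\Re s)}$. A Cauchy transform gives a bounded continuous $g$ with $\db g=\db u/u$ in $E$. For $t>0$ and $0<\gamma<\epsilon/4$, the function
$$f=u\exp(-g+ts-\gamma s\log\log s)$$
is holomorphic in $E$. In $H$ we have $\Re(s\log\log s)\ge\Re s\,\log\log|s|-2|s|/\log|s|$, so
$$|f|\lesssim|u|^{1/2}\exp(t\Re s-\gamma\Re s\,\log\log|s|).$$
In particular $f\to0$ at infinity. Let $c$ bound $\Re s$ on $r=r_0$. The maximum principle in $E$, followed by $\gamma\to0$, gives
$$|u|e^{t\Re s}\lesssim e^{tc}\sup_{x\ge0}e^{tx-V(x)/2}\quad\text{in }E.$$
Choose for $t$ a slope of $V/2$ at the point $\Re s-c$.
\end{proof}

\begin{prop}\label{propWatson}
A $\kappa$-representative of the null series is $O(e^{-\eta r^\kappa/\ell})$, for some $\eta>0$, in every closed subsector of $|\vt|<\pi/(2\max\cK)$. A representative of the null series vanishes near the positive real axis.
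\end{prop}

\begin{proof}
We show by induction that $|u|\lesssim e^{-\eta\omega_j}$ in $\Omega_j$, decreasing $\eta$ at each step. For $j=1$, the proof of Lemma~\ref{lemRep} shows that $u$ has null $\M_1$-asymptotic expansion in $\Sigma$, which gives the bound.

To go from $k^-$ to $k^+$, take $s=s_k/\log z$. A computation gives
$$\log|z|\,\Re s=\Re s_k+|z|\,k\vt\sin(k\vt)+o(|z|).$$
Since $\pi/2<2$, we have $H\subset\Omega_k^-$. Moreover, $\Re s\lesssim|z|/\ell$ outside $\Omega_k^+$, and $\Re s\gtrsim|z|/\ell$ in $\Omega_k^+$. So Lemma~\ref{lemPL} applies with $V(x)=\epsilon x\log(1+x)$, and it gives $|u|\lesssim e^{-\eta|z|}$ in $\Omega_k^+$.

Let $k'$ be the next element of $\cK\cup\{\kappa\}$, and $a=k'/k$. Apply the lemma with $s=s_k$ and $V(x)\asymp\epsilon x^a/\log^{a+1}x$. It gives $|u|\lesssim\exp(-\eta r^{k'}/\ell)$ in closed subsectors of $|k\vt|<\pi/2$, and so in $\Omega_{k'}^-$. If $\db u=0$ in $\Omega_n$, take $V(x)=Tx$ in the last step and let $T\to\infty$.
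\end{proof}

\begin{coro}\label{coroRing}
The $\theta$-sum does not depend on $\cK$ or on the decomposition. Multisummable series form a ring, stable under derivation and under composition with parabolic germs, and the $\theta$-sum respects these operations.
\end{coro}

\begin{proof}
Sums, products, derivatives and compositions with parabolic germs of smooth representatives are representatives. Apply Lemma~\ref{lemRep} and Proposition~\ref{propWatson}.
\end{proof}

\subsection{Admissible functions and formal operators}

\begin{defi}\label{defAdm}
Let $\hat Y$ be a finite family of elements of $\K$. A function is \emph{admissible} at $\hat Y$ if it has the form
$$F(w,Y)=H\big(w,w^m(Y-Y^0)\big).$$
Here $m\in\N_0$, $Y^0$ is a family of convergent series with $\deg(\hat Y-Y^0)<-m$, and $H$ is a multisummable series with coefficients in $H^\infty(\Delta)$, for a polydisc $\Delta$ centered at $0$.
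\end{defi}

We identify $F$ with its Taylor series in $\K[[Y-\hat Y]]$. One may always increase $m$, taking for $Y^0$ a truncation of $\hat Y$. An admissible function can be evaluated at any $\tilde Y$ for which $\deg(\tilde Y-\hat Y)$ is low enough, and identities between admissible functions remain true there.

Working with representatives, we see that admissible functions form a ring, stable under derivations, parabolic changes of $w$ and substitution. If $\tilde Y$ is multisummable, so is $F(w,\tilde Y)$, and its sum is obtained by substituting the sums. In particular, \emph{the sums of a multisummable formal solution of an admissible equation solve that equation}.

\begin{lemma}\label{lemImplicit}
Write $Y=(Y',Y_v)$, where $Y_v$ is a single variable.
\begin{enumerate}[(i)]
\item If $h(Y')$ is admissible and $h(\hat Y')=\hat Y_v$, then $F-F(Y',h(Y'))$ is an admissible multiple of $Y_v-h$, for every admissible $F$.
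\item If $F(\hat Y)\ne0$, then $1/F$ is admissible.
\item Suppose that some nonzero admissible function of $Y$ vanishes at $\hat Y$, and that no nonzero admissible function of $Y'$ does. Then $\hat Y_v=h(\hat Y')$ for an admissible $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), integrate $\partial_vF$ along the segment from $h$ to $Y_v$. For (ii), note that for large $m$ one has $F=cw^\nu(1+O(1/\xi))$ uniformly in $\Delta$, and invert a representative.

(iii) Let $F\ne0$ vanish at $\hat Y$. If every $\partial_v^lF$ vanished at $\hat Y$, we would have $F(\hat Y',Y_v)\equiv0$. Then all the functions $\partial_v^lF(Y',Y_v^0)$ would vanish at $\hat Y'$. They would all be zero by hypothesis, and so would $F$. Hence, after replacing $F$ by a derivative, we have $F(\hat Y)=0$ and $\partial_vF(\hat Y)=cw^\nu+\cdots\ne0$.

Write $Y_v=Y_v^0+w^{-m}U$ and $Y'=Y'^0+w^{-m'}U'$, with suitable truncations and $m'\gg m\gg0$. Then $F=cw^{\nu-m}(U+O(1/\xi))$ uniformly for $|U|,|U'|\le1$. A smooth representative of $F$ has therefore a unique zero $U=U(w,U')$. This zero is asymptotic to the formal one, and $|\db_wU|\lesssim r^C|\db_wF|$. So it is a representative, and $h=Y_v^0+w^{-m}U$ is admissible.
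\end{proof}

\begin{lemma}\label{lemIndicial}
Let $Lu=\sum a_{ij}u^{(i)}\circ\fy_j$, where the $\fy_j$ are distinct parabolic germs and the $a_{ij}\in\K_p$ are not all zero. There exist a number $\deg L$ and a nonzero polynomial $\pi_L$ such that
$$Lw^\beta=\pi_L(\beta)w^{\beta+\deg L}+\text{terms of lower degree}.$$
Neither changes if the $a_{ij}$ are perturbed by series of low enough degree. Consequently, for large $m$, $L$ maps the series of degree at most $-m$ bijectively onto those of degree at most $\deg L-m$, and on them $\deg Lu=\deg u+\deg L$.
\end{lemma}

\begin{proof}
By Taylor's formula $L=\sum_nc_n\partial^n$, where $\sum c_n\lambda^n=\sum a_{ij}\lambda^ie^{\lambda(\fy_j-w)}\ne0$. Since $\deg(\fy_j-w)<1$, we have $\deg c_n-n\to-\infty$. Put $\deg L=\max_n(\deg c_n-n)$. The indices attaining the maximum contribute to $\pi_L$ polynomials of different degrees.
\end{proof}

\section{An estimate for linear operators}\label{secLinear}

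In this section $Lu=\sum_{i\le I,\,j\le J}a_{ij}u^{(i)}\circ\fy_j$ has convergent coefficients and $\deg L=0$. We assume that $\fy_0=w$ and
\begin{equation}\label{eqDeviations}
\fy_j(w)-w\sim\tau_jw^{1-\gamma_j},\qquad\tau_j>0,\quad\gamma_j>0,\quad1\le j\le J,
\end{equation}
and we put $\gamma_0=\infty$. We also assume that $a_{i0}=0$ for $i>n_0$, and that $a_{n_00}\ne0$ has degree $\nu$.

Let $\langle\hat u,\psi\rangle$ be the coefficient of $w^{-1}$ in $\hat u\psi$. For this pairing, the transpose of $L$ has the form
$$L^t\psi=\sum_{i,j}b_{ij}(w)\,\psi^{(i)}(w-\delta_j(w)),\qquad\delta_j=w-\fy_j^{-1}.$$
Here $\delta_j\sim\tau_jw^{1-\gamma_j}$ for $j\ge1$, and $b_{n_00}=\pm a_{n_00}$. For $\gamma\in\{\gamma_0,\dots,\gamma_J\}$ we define the partial symbol
$$P_\gamma(w,\lambda)=\sum_{\gamma_j\ge\gamma}\sum_ib_{ij}(w)\lambda^ie^{-\lambda\delta_j(w)}.$$
Given $\lambda$ and $k>0$, we write $\mu_k=\lambda/(kw^{k-1})$.

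\subsection{The zeros of the symbols}

\begin{lemma}\label{lemZeros}
There exist a finite set $\cK_L\subset(0,\infty)$ containing $\gamma_1,\dots,\gamma_J$, a constant $C_L$ and a closed discrete set $\Theta_L\subset\R$ with the following property. Consider a sequence of zeros of $P_\gamma$ with $r\to\infty$, $\vt$ bounded and $C_L<r|\lambda|\le2r^\gamma\ell^2$. Then, along a subsequence and for some $k\in\cK_L$, one of the following holds:
\begin{enumerate}[(i)]
\item $\mu_k=a+O(r^{-\delta})$, with $a\ne0$ and $\delta>0$.
\item $\mu_k\to\infty$ and $\mu_k=O(\ell^2)$. If moreover $\Re\mu_k>0$ and $\Im\mu_k=O(|\mu_k|/\ell)$, then there are $c>0$ and $\theta_0\in\Theta_L$ such that $\Re\mu_k\sim ck\ell$ and $\Im\mu_k-ck\vt\to c\theta_0$.
\end{enumerate}
If $B\ge0$ and $\deg(a_{i0}/a_{n_00})\le B$ for all $i$, the elements of $\cK_L$ do not exceed $\max(1+B,\gamma_1,\dots,\gamma_J)$.
\end{lemma}

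\begin{proof}
The roots of the polynomial $P_\infty$ are Puiseux series of degree at most $B$. For finite $\gamma$, up to a power of $\xi$, the function $P_\gamma$ is holomorphic in $(1/\xi,\mu_\gamma)$ near $\{0\}\times\C$, and it is not identically zero for $1/\xi=0$. By the Weierstrass preparation theorem, its zeros with $\mu_\gamma$ near a point $a$ lie on finitely many Puiseux branches. If $a\ne0$ we get (i) with $k=\gamma$.

The nonzero branches with $a=0$, and the nonzero roots of $P_\infty$, are finitely many. Each has the form $\lambda=w^{k-1}(a'+O(r^{-\delta}))$ with $a'\ne0$. We put the positive exponents $k$ in $\cK_L$. On the other branches $r|\lambda|$ is bounded.

It remains to consider $k=\gamma<\infty$ and $\mu=\mu_k\to\infty$. Group the terms according to the limit $\tau\ge0$ of $kw^{k-1}\delta_j$, so that $P_\gamma=\sum_\tau e^{-\tau\mu}Q_\tau$. Each $Q_\tau$ is a sum of polynomials in $\mu$ multiplied by factors $e^{\mu\,O(1/\xi)}$. Its expansion in powers of $1/\xi$ has coefficients which are polynomials in $\mu$. As $\mu=O(\ell^2)$, each nonzero $Q_\tau$ is equivalent to a monomial $\beta_\tau z^{\nu_\tau}\mu^{i_\tau}$, with $z=w^k$.

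Along a subsequence, let $T$ be the set of those $\tau$ whose terms are comparable to the largest one. Since $P_\gamma=0$, $T$ has at least two elements. For any two of them,
$$\Re\mu=c\log|z|+c'\log|\mu|+O(1),\qquad c=\frac{\nu_\tau-\nu_{\tau'}}{\tau-\tau'},\quad c'=\frac{i_\tau-i_{\tau'}}{\tau-\tau'}.$$
We have $\log|\mu|\to\infty$ and $\log|\mu|=o(\ell)$, so $c$ and $c'$ do not depend on the pair. Also $c>0$, because $\Re\mu\sim|\mu|$. It follows that $\Im\mu$ is bounded, and we may assume that $\mu-c\log z-c'\log\mu$ has a limit $\mu^*$. Dividing $P_\gamma=0$ by the common factor, we get $\sum_{\tau\in T}\beta_\tau e^{-\tau\mu^*}=0$. Moreover, $\Im\mu-ck\vt\to\Im\mu^*$.

Only finitely many exponential sums arise in this way, and their zeros lie in vertical strips. So the numbers $\Im\mu^*/c$ form a closed discrete set $\Theta_L$.
\end{proof}

\subsection{Construction of the weights}\label{subWeights}

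Let $\cK\supset\cK_L$ be finite and nonempty, and let $\kappa>\max(\cK\cup\{1\})$. For $k\in\cK$, we denote by $k'$ its successor in $\cK\cup\{\kappa\}$. By adding points to $\cK$ we may assume that always $k'<3k/2$. Fix $\alpha>1$ with $\alpha k<k'$ for all $k\in\cK$. Fix also $\theta>4$ outside $\Theta_L$, and $0<\eta<\min(1/4,\operatorname{dist}(\theta,\Theta_L))$.

Put $\chi_k\equiv1$ for $k=\min\cK$. Let $\chi_{k'}(\vt)$ be smooth, even and nonincreasing in $|\vt|$, equal to $1$ near $|\vt|\le\pi/(2\alpha k)$, and with compact support in $|\vt|<\pi/(2k)$. For $a\ge1$, consider the $C^2$ function
$$\phi_a(x)=\frac{x^{2a+1}}{(1+x)^{a+1}}\quad(x>0),\qquad\phi_a(x)=0\quad(x\le0).$$
We define
$$W_k^0=\ep_k^0\,\chi_k\frac{r^k}{\ell},\qquad
W_k^-=\ep_k^-\,q_k^-\,\phi_1\Big(1+\frac{\Re s_k}{q_k^-}\Big),\qquad
W_k^+=\ep_k^+\,(q_k^+)^\alpha\phi_\alpha\Big(1+\frac{\Re s_k}{q_k^+}\Big),$$
the last two being zero outside $\Omega_k^\pm(\eta)$. We order these terms as $W_k^0,W_k^-,W_k^+,W_{k'}^0,\dots$, ending with $W_\kappa^0$. The first coefficient is a small parameter $\ep$, and each coefficient $t$ is followed by $e^{-1/t}$.

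The weight $W$ is the sum of all the terms. It is defined for $r\ge r_0$, with $r_0$ large and independent of $\ep$, and $W\to0$ locally uniformly as $\ep\to0$. Two properties follow directly from the definition:
\begin{enumerate}[(W1)]
\item $W\lesssim\ep\,\omega_{j+1}$ in $\Omega_j(\eta)\setminus\Omega_{j+1}(\eta)$, for $0\le j<n$.
\item An almost holomorphic function with an asymptotic expansion and with $|\db u|\lesssim e^{-W}$ is a $\kappa$-representative for the set $\cK\cup\alpha\cK$.
\end{enumerate}
For (W2), note that $W\gtrsim r^k$ in $\Omega_k^-(\eta/2)$, $W\gtrsim r^{\alpha k}$ in $\Omega_k^+(\eta/2)$, and $W\gtrsim r^{k'}/\ell$ in $\Omega_{\alpha k}^\pm$. These three bounds depend on $\ep$. \emph{All other constants in this section are independent of $\ep$.}

For $K\ge1$ we put
$$\widetilde W=K\ell+W,\qquad\lambda=2\partial\widetilde W,\qquad\Lambda=r|\lambda|.$$

\begin{lemma}\label{lemWeight}
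For small $\ep$ the following hold.
\begin{enumerate}[(i)]
\item $|\nabla W|\lesssim r^{\kappa-1}$, $\Lambda\gtrsim K$ and $r^2|\nabla^2\widetilde W|\lesssim\Lambda^{3/2}$, with constants independent of $K$.
\item If $j\ge1$ and $\delta=\tau_jw^{1-\gamma_j}(1+o(1))$, then $\Re(\lambda\delta)\ge c|\lambda\delta|-C$ for large $r$, with $c>0$. In particular, $W\circ\fy_j\ge W-C$.
\item Fix $K$ and $k\in\cK$. Suppose that $\ep\to0$, $r\to\infty$ and $1\lesssim|\mu_k|\lesssim\ell^2$. Then $|k\vt|\le\pi/2+o(1)$ and
$$\mu_k=t(\log z+1+i\theta)+\zeta+o(1/\ell),$$
where $t>0$, $|\zeta|\le(2+\eta)t$ and $|\zeta|\le\eta t+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x>0$,
$$\frac{a\phi_a(x)}{\phi_a'(x)}-(x-1)=1-\frac{(a+1)x}{a(1+x)+a+1}\in[-1,1].$$
Hence, differentiating with respect to $z=w^k$,
\begin{equation}\label{eqGrad}
2\partial_zW_k^\pm=t^\pm(\log z+1+i\theta+\zeta^\pm),\qquad|\zeta^-|\le2+\eta,\quad|\zeta^+|\le\eta.
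\end{equation}
Here $t^-=\ep_k^-\phi_1'\lesssim\ep$ and $t^+=\ep_k^+(q_k^+)^{\alpha-1}\phi_\alpha'$ are nonnegative.

(i) The first bound is clear. For each term $V$ of $\widetilde W$, consider the vector $2w\partial V=r\partial_rV-i\partial_\vt V$. For $W_k^\pm$ its argument is $k\vt+o(1)$, and $|k\vt|\le\pi/2+o(1)$ on the support. For $W_k^0$ it has nonnegative real part, and it is positive where $\chi_k=1$.

At a given point, all these vectors have their arguments in a fixed compact subinterval of $(-\pi/2,\pi/2)$, with one possible exception. The exception is either the last nonzero term $W_k^0$, or the last nonzero pair $W_k^\pm$, whose two vectors are almost parallel. So all the vectors lie in a cone of opening bounded away from $\pi$, and
\begin{equation}\label{eqNoCancel}
\Lambda\asymp\sum_Vr|\nabla V|\ge K.
\end{equation}
For $V=K\ell$ and for the first term of $W$ we have $r^2|\nabla^2V|\lesssim\Lambda$. On the supports of $W_k^\pm$ and $W_{k'}^0$ we have $\chi_k=1$, so $\Lambda\gtrsim\ep_k^0r^k/\ell$. For these three terms $r^2|\nabla^2V|\lesssim(\ep_k^0)^2r^{k'}$, and $k'<3k/2$. This proves (i).

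(ii) The terms preceding $W_{\gamma_j}^-$ contribute a bounded amount to $\lambda\delta$. If $k\ge\gamma_j$, the contribution of $W_k^\pm$ has argument $(k-\gamma_j)\vt+o(1)$, which stays away from $\pm\pi/2$. For $V=W_k^0$ with $k>\gamma_j$,
$$\Re\big(2w\partial V\,e^{-i\gamma_j\vt}\big)=r\partial_rV\cos(\gamma_j\vt)+|\partial_\vt V|\,|\sin(\gamma_j\vt)|\gtrsim r|\nabla V|.$$
Indeed, $\gamma_j|\vt|$ stays below $\pi/2$ on the support of $V$, and away from $0$ where $\partial_\vt V\ne0$. Add these contributions. For the last assertion, integrate along the segment from $w$ to $\fy_j(w)$.

(iii) The terms preceding $W_k^-$ contribute $o(1/\ell)$ to $\mu_k$. The terms following $W_k^+$ vanish outside the support of $\chi_{k'}$. On that support, \eqref{eqNoCancel} gives $|\mu_k|\gtrsim\ep_k^+r^{(\alpha-1)k}$, so $r\le(\ep_k^+)^{-C}$. As their coefficients are at most $\exp(-1/\ep_k^+)$, these terms also contribute $o(1/\ell)$. Now use \eqref{eqGrad} with $t=t^-+t^+$.
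\end{proof}

At each point, let $\gamma$ be the least of the numbers $\gamma_0,\dots,\gamma_J$ such that $\Lambda\le r^\gamma\ell^2$. We put $\sigma=|\lambda|\Lambda^{-1/10}$.

\begin{lemma}\label{lemFree}
For every large $K$ there is $r_1$ such that, for $r\ge r_1$ and small $\ep$, the function $P_\gamma(w,\cdot)$ has no zero in the disc of center $\lambda$ and radius $\sigma$.
\end{lemma}

\begin{proof}
Take $K$ so large that $\Lambda>2C_L$ and $\sigma\le|\lambda|/2$. If the statement fails, there are zeros $\lambda'$ in such discs along a sequence with $r\to\infty$, $\ep\to0$ and $\gamma$ fixed. Let $k$ be given by Lemma~\ref{lemZeros}, and let $\mu'$ correspond to $\lambda'$ as $\mu=\mu_k$ does to $\lambda$. Then $1\lesssim|\mu|\lesssim\ell^2$ and $\Lambda\gtrsim r^k$, so $\mu-\mu'=O(r^{-\delta})$ for some $\delta>0$.

Since $\theta>4>\pi/2+2+\eta$, Lemma~\ref{lemWeight}(iii) gives
$$\Re\mu\sim tk\ell,\qquad\Im\mu\asymp t.$$
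In case (i) of Lemma~\ref{lemZeros} we get $\Im\mu\asymp1/\ell$, which is incompatible with $\mu=a+O(r^{-\delta})$. In case (ii) we get $t\to c$ and
$$\Im\mu-ck\vt=c\theta+\Im\zeta+o(1).$$
Hence $|\theta-\theta_0|\le\eta$, against the choice of $\eta$.
\end{proof}

\subsection{The estimate}

Let $D\ge0$ be an integer with $D\ge n_0-\nu+(I+1)(\gamma_1+\dots+\gamma_J)$. It is important that $D$ depends on $L$ only through these data. For a polynomial $\psi$ in $\xi$ we put
$$\|\psi\|_K=\sup_{r\ge2r_0}|\psi|\,r^{-K}e^{-W}.$$
The supremum is attained.

\begin{prop}\label{propWV}
For every large $K$ there are $r_1$ and $C$ such that the following holds for small $\ep$. If $\|\psi\|_K$ is attained at a point $w$ with $r\ge r_1$, then $|\psi(w)|\le Cr^D|L^t\psi(w)|$.
\end{prop}

\begin{proof}
Let $\psi\ne0$, and put $\rho=r\Lambda^{-4/5}$, so that $\rho\sigma=\Lambda^{1/10}$ is large. By Lemma~\ref{lemWeight}(i) and a continuity argument, in the disc of center $w$ and radius $\rho$ the gradient of $\widetilde W$ changes by $O(\Lambda^{7/10}/r)$, which is less than $|\lambda|/2$. Moreover, $\widetilde W$ differs there from its linear approximation by $O(\Lambda^{-1/10})$. Since $w$ is a maximum point, we may write
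\begin{equation}\label{eqWV}
\psi(w+t)=\psi(w)e^{\lambda t}\Big(1+\sum_{l\ge1}g_lt^l\Big),\qquad|g_l|\le2\rho^{-l}.
\end{equation}

If $j\ge1$ and $\gamma_j\ge\gamma$, then $\sigma|\delta_j|\lesssim\Lambda^{9/10}r^{-\gamma_j}\to0$. So $f(t)=P_\gamma(w,\lambda+\sigma t)$ solves a monic linear differential equation with constant coefficients, of order $(I+1)(J+1)$, whose characteristic roots lie in the closed unit disc. By Lemma~\ref{lemFree}, $f$ has no zero in the unit disc. The solutions of such equations with normalized initial data form a compact family. Hence Hurwitz's theorem and the equation give
\begin{equation}\label{eqDer}
|f^{(l)}(0)|\le C^l|f(0)|,\qquad l\ge1,
\end{equation}
with $C$ depending only on $I$ and $J$.

Apply to $f$ the operator $\partial_t^{n_0}\prod(\partial_t+\sigma\delta_j)^{I+1}$, the product being over these $j$. The result is the constant $n_0!\,b_{n_00}\,\sigma^{n_0}\prod(\sigma\delta_j)^{I+1}$. As $\sigma\ge1/r$, \eqref{eqDer} implies that $|P_\gamma(w,\lambda)|\gtrsim r^{-D}$.

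By \eqref{eqWV}, the terms of $L^t\psi(w)$ with $\gamma_j\ge\gamma$ add up to
$$\psi(w)\Big(P_\gamma(w,\lambda)+\sum_{l\ge1}g_l\,\partial_\lambda^lP_\gamma(w,\lambda)\Big).$$
By \eqref{eqDer}, the series is bounded by $2|P_\gamma|\sum_l(C/\rho\sigma)^l\le|P_\gamma|/2$ if $K$ is large.

Finally, let $\gamma_j<\gamma$, so that $\Lambda>r^{\gamma_j}\ell^2$. Apply Lemma~\ref{lemWeight}(ii) along the segment from $w$ to $w-\delta_j$. On its initial part, of length $\min(\rho,|\delta_j|)$, the gradient is at least $|\lambda|/2$. Therefore
$$\widetilde W(w-\delta_j)\le\widetilde W(w)-c\min(\Lambda^{1/5},|\lambda\delta_j|)+C\le\widetilde W(w)-c'\ell^2.$$
Cauchy's estimates on discs of radius $r^{-\kappa}$ show that these terms of $L^t\psi(w)$ are $O(r^Ce^{-c'\ell^2}|\psi(w)|)$. They are negligible.
\end{proof}

The spaces $\cF_m=w^{-m-1}\C[[1/\xi]]$ and $\cP_m=w^m\C[\xi]$ are in duality. For $\hat u\in\cF_m$ we put
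$$\|\hat u\|_K^*=\sup\{|\langle\hat u,\psi\rangle|:\ \psi\in\cP_m,\ \|\psi\|_K\le1\}\in[0,\infty].$$

\begin{theo}\label{thLinear}
Let $m$ be large and $K\ge m+D$. Then $L$ is an automorphism of $\cF_m$, and there is $C$ such that, for all small $\ep$,
$$\|\hat u\|_{K-D}^*\le C\|L\hat u\|_K^*,\qquad\hat u\in\cF_m.$$
\end{theo}

\begin{proof}
The first assertion follows from Lemma~\ref{lemIndicial}. For $\psi\in\cP_m$, let $\cL\psi$ consist of the terms of $L^t\psi$ of degree at least $m$. Then $\langle\hat u,\cL\psi\rangle=\langle L\hat u,\psi\rangle$. The map $\cL$ is triangular with nonzero diagonal, so it is an automorphism of $\cP_m$. It suffices to show that $\|\psi\|_K\lesssim\|\cL\psi\|_{K-D}$.

The difference $L^t\psi-\cL\psi$ is given by a Cauchy integral over a fixed circle. So it is $O(r^m\max_{r\le r_2}|\psi|)$ for $r\ge r_1$, with a fixed $r_2\ge r_1$. By Proposition~\ref{propWV},
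\begin{equation}\label{eqCompact}
\|\psi\|_K\lesssim\|\cL\psi\|_{K-D}+\max_{r\le r_2}|\psi|.
\end{equation}
If the desired estimate fails, there is a sequence with $\ep\to0$, $\|\psi\|_K=1$ and $\|\cL\psi\|_{K-D}\to0$. Since $W\to0$ locally uniformly, a subsequence converges to an entire function $\psi_\infty$ of $\xi$, with $|\psi_\infty|\le r^K$ for $r\ge2r_0$. Hence $\psi_\infty\in\cP_m$ and $\cL\psi_\infty=0$. This forces $\psi_\infty=0$, which contradicts \eqref{eqCompact}.
\end{proof}

\section{Equations in one unknown}\label{secScalar}

This section contains the proof of Theorem~\ref{thB}. We write $Y_{ij}$ for the variable which stands for $y^{(i)}\circ\fy_j$. We only need to prove that $\hat y$ is multisummable.

\subsection{Normalization and choice of the constants}

Choose a minimal set of variables $Y_{ij}$ such that some nonzero admissible function of them vanishes at $\hat Y$. Order the germs that occur by the sign of the leading coefficients of their differences, and let $\fy_0$ be the least. Replacing $w$ by $\fy_0^{-1}(w)$, we obtain $\fy_0=w$ and \eqref{eqDeviations}. Let $n_0$ be the largest index such that $Y_{n_00}$ occurs. By Lemma~\ref{lemImplicit}(iii), we may assume that the equation is
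$$F=w^\nu\big(Y_{n_00}-h(w,Y')\big)=0,$$
where $Y'$ denotes the remaining variables. We choose $\nu$ so that the linearization, whose coefficients are $\hat a_{ij}=\partial F/\partial Y_{ij}(\hat Y)$, has degree $0$.

Let $h$ be summable for the set $\cK_h$. Take $B\ge0$ such that the first and second derivatives of $F$ and $h$ in $Y$ are $O(r^B)$ near $\hat Y$. Fix $\kappa$ larger than $1+B$, than $\gamma_1,\dots,\gamma_J$ and than $\max\cK_h$. Put
$$D_1=D+3+(I+2)\kappa,\qquad N=D_1+4.$$
Let $L$ have as coefficients $a_{ij}$ the series $\hat a_{ij}$ with their terms of degree less than $\min(-N,\nu)$ deleted. Then $L$ is as in Section~\ref{secLinear}, with the same $D$, and $\cK_L\subset(0,\kappa)$.

Choose $\cK\supset\cK_L\cup\cK_h$ as in Subsection~\ref{subWeights}. Let $\theta>4$ be any number outside $\Theta_L$ for which $h$ is summable, and let $\eta$ be small. From now on $h$ and $F$ denote smooth representatives. Finally, take $m\ge N+B$ large, and $K=m+D_1$.

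\subsection{Construction of a $\kappa$-representative}

For a function $v$ of class $C^I$ supported in $r\ge r_0$, we put
$$|v|_*=\sup r^{m+3}e^W\sum_{|\beta|\le I}|\nabla^\beta v|,\qquad
\cC v(w)=w^{-m-1}\iint_\Sigma\frac{\zeta^mv(\zeta)}{1-\zeta^{1/p}/\xi}\,dA(\zeta).$$

\begin{lemma}\label{lemDual}
The following hold with constants independent of $\ep$.
\begin{enumerate}[(i)]
\item If $|v|_*<\infty$, then $\db\cC v=\pi pv$ and $|\partial^i\cC v|\lesssim|v|_*r^{-m-1}$ for $i\le I$. Moreover, $\cC v$ is asymptotic to the series $\hat u\in\cF_m$ defined by $\langle\hat u,\psi\rangle=\iint\psi v\,dA$, and this expansion may be differentiated $I$ times.
\item Every $\hat u\in\cF_m$ with $\|\hat u\|_{K-D}^*<\infty$ arises in this way, with $|v|_*\lesssim\|\hat u\|_{K-D}^*$.
\item Let $f$ be almost holomorphic, vanish for $r\le2r_0$, and be asymptotic to $\hat f\in\cF_m$. Then $\|\hat f\|_K^*\lesssim[f]$, where $[f]:=\sup r^{K+3}e^W|\db f|$.
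\end{enumerate}
\end{lemma}

\begin{proof}
(i) Near $\zeta=w$ the kernel behaves like $p/(w-\zeta)$. This gives $\db\cC v$ and the bound for $i=0$. The expansion follows from the rapid decrease of $v$, and the statements on derivatives follow from interior estimates for $\db$ on unit discs.

(ii) By the Hahn--Banach and Riesz theorems, $\hat u$ is given on $\cP_m$ by a measure $\varrho$ on $r\ge2r_0$ with $\int r^{K-D}e^Wd|\varrho|\le\|\hat u\|_{K-D}^*$. Replace the mass at each point $\zeta$ by a copy of $b$ rescaled to the disc of center $\zeta$ and radius $|\zeta|^{-\kappa}$. This does not change the integrals of holomorphic functions, and $W$ varies by $O(1)$ on each disc. The resulting density satisfies $|\nabla^\beta v|\lesssim r^{(|\beta|+2)\kappa-K+D}e^{-W}\|\hat u\|_{K-D}^*$, and $K-D=m+3+(I+2)\kappa$.

(iii) By Stokes' theorem, $\pi p\langle\hat f,\psi\rangle=\iint\psi\,\db f\,dA$.
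\end{proof}

Let $y^0$ be a truncation of $\hat y$ such that $\hat u=\hat y-y^0$ has degree less than $-K-4-B$, and let $Y^0=((y^0)^{(i)}\circ\fy_j)_{i,j}$. Put
$$\Phi(w,U)=\sum a_{ij}U_{ij}-F(w,Y^0+U).$$
The formal equation reads $L\hat u=\hat\Phi\big((\hat u^{(i)}\circ\fy_j)_{i,j}\big)$. For $|U|\le r^{-m}$ and small $\ep$ we have
\begin{equation}\label{eqPhi}
|\Phi(w,0)|\lesssim r^{-K-4},\quad|\Phi_U|\lesssim r^{-N},\quad|\Phi_{UU}|\lesssim r^B,\quad|\db_w\Phi|+|\db_w\Phi_U|\lesssim r^{-K-4}e^{-W}.
\end{equation}
The last bound follows from \eqref{eqRep} and (W1).

Let $R$ be large, and take $\ep$ so small that $W\le1$ for $r\le2R$. Let $\chi_R(r)$ be a smooth function increasing from $0$ to $1$ in $[R,2R]$, with bounded derivative. For $|v|_*\le1$ we put
$$f_v=\chi_R\,\Phi\big(w,((\partial^i\cC v)\circ\fy_j)_{i,j}\big).$$
We claim that
\begin{equation}\label{eqLip}
[f_0]\lesssim R^{-1},\qquad[f_v-f_{\tilde v}]\lesssim R^{-1}|v-\tilde v|_*,
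\end{equation}
with constants independent of $R$ and $\ep$.

Let $U$ and $\tilde U$ be the arguments of $\Phi$ in $f_v$ and $f_{\tilde v}$. By Lemma~\ref{lemDual}(i) and Lemma~\ref{lemWeight}(ii), both $|U-\tilde U|$ and $e^W|\db(U-\tilde U)|$ are $O(r^{-m}|v-\tilde v|_*)$. By the chain rule, $\db(f_v-f_{\tilde v})$ consists of
\begin{gather*}
\db\chi_R\,\big(\Phi(U)-\Phi(\tilde U)\big),\qquad\chi_R\,\Phi_U(U)\,\db(U-\tilde U),\\
\chi_R\big(\Phi_U(U)-\Phi_U(\tilde U)\big)\db\tilde U,\qquad\chi_R\big(\db_w\Phi(U)-\db_w\Phi(\tilde U)\big).
\end{gather*}
The first term is supported where $W\le1$. Since $m+N=K+4$ and $m\ge N+B$, \eqref{eqPhi} shows that each of the four is $O(r^{-K-4}e^{-W}|v-\tilde v|_*)$. This proves the second bound in \eqref{eqLip}, and the first is similar.

Put $v_0=0$ and $f_{v_{-1}}=0$. Given $v_l$, Theorem~\ref{thLinear} and Lemma~\ref{lemDual} provide $v_{l+1}$ such that $\cC(v_{l+1}-v_l)$ is asymptotic to $L^{-1}(\hat f_{v_l}-\hat f_{v_{l-1}})$, and
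$$|v_{l+1}-v_l|_*\lesssim[f_{v_l}-f_{v_{l-1}}].$$
By \eqref{eqLip}, for large $R$ the sequence stays in the unit ball and converges to some $v$.

The expansions $\hat u_l$ of $\cC v_l$ satisfy $L\hat u_{l+1}=\hat f_{v_l}$. On $\cF_m$, the operator $L$ preserves degrees, while $\hat\Phi$ lowers the degree of differences. Hence $\deg(\hat u_l-\hat u)\to-\infty$. By Lemma~\ref{lemDual}(i), the coefficients of $\hat u_l$ also converge to those of the expansion of $\cC v$. So $y^0+\cC v$ is asymptotic to $\hat y$, and by (W2) it is a $\kappa$-representative for $\cK\cup\alpha\cK$.

\subsection{Passage to an exact solution}

Let $u$ be a smooth $\kappa$-representative of $\hat y$. Choose numbers
$$\max(\alpha\max\cK,\,1+B)<\kappa_1<\kappa_2<\kappa,$$
and let $S=\{|\vt|<\pi/(2\kappa_1),\ r>R\}$ with a new large $R$. The function $h$ is holomorphic in $w\in S$.

We replace derivatives by operators which agree with them on holomorphic functions. Let $X=\Re w$ and $\cD_{i0}=\partial_X^i$. For $j\ge1$, and with $c>\max_{j\ge1}\gamma_j$, put
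$$\cD_{ij}g(w)=w^{ic}\iint g\big(\fy_j(w)+w^{-c}\zeta\big)(-\partial)^ib(\zeta)\,dA(\zeta).$$
If $g$ is holomorphic, then $\cD_{ij}g=g^{(i)}\circ\fy_j$. We write $\cD g$ for the family corresponding to the variables $Y'$. The function $\partial_X^{n_0}u-h(w,\cD u)$ is a $\kappa$-representative of the null series. By Proposition~\ref{propWatson}, it is $O(\exp(-2r^{\kappa_2}))$ in $S$. The same is true of the derivatives of $\db u$.

Let $E$ be the Banach space of bounded multiples of $\exp(-r^{\kappa_2})$ which are continuous in $S$, with its natural norm. The operator $\cI g(w)=-\int_0^\infty g(w+t)\,dt$ inverts $\partial_X$. On $E$ it gains a factor $r^{1-\kappa_2}$, because $\kappa_1>1$.

For $j\ge1$ we have $\kappa_1>\gamma_j$. So, by \eqref{eqDeviations}, the points $\fy_j(w)+w^{-c}\zeta$ belong to $S$, and their modulus exceeds $r+c'r^{1-\gamma_j}$ for some $c'>0$. Hence $\cD_{ij}$ gains on $E$ every negative power of $r$. Since $\kappa_2>1+B$, the map
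$$T(g)=h\big(w,\cD(u+\cI^{n_0}g)\big)-\partial_X^{n_0}u$$
is a contraction of the unit ball of $E$ if $R$ is large. Let $y_l=u+\cI^{n_0}T^l(0)$, and let $y$ be the limit of these functions.

We show that $y$ is holomorphic. We have $\partial_X^{n_0}y_{l+1}=h(w,\cD y_l)$. Put $g_l=\partial_X^{n_0}\db y_l$. By induction, $g_l$ is $O(\exp(-r^{\kappa_2}))$, $\db y_l=\cI^{n_0}g_l$, and
$$g_{l+1}=\sum\frac{\partial h}{\partial Y_{ij}}(w,\cD y_l)\,\db\cD_{ij}y_l.$$
Here $\db\cD_{i0}y_l=\cI^{n_0-i}g_l$ with $i<n_0$. For $j\ge1$, $\db\cD_{ij}y_l$ is an average of $\db y_l$ over the same points as before, with a polynomially bounded kernel. The previous gains give $\|g_{l+1}\|\le\|g_l\|/2$ in the weighted supremum norm. So $\db y=0$.

Finally, let $\chi(\vt)$ be a cut-off function supported in the sector $S$ and equal to $1$ near $|\vt|\le\pi/(2\kappa_2)$. Since $y-u=O(\exp(-r^{\kappa_2}))$, the function $u+\chi\,(y-u)$ is a representative of $\hat y$ for the set $\cK\cup\alpha\cK\cup\{\kappa_2\}$. This set does not depend on $\theta$. By Lemma~\ref{lemRep}, $\hat y$ is multisummable, and Theorem~\ref{thB} is proved.\qed

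\section{Systems of differential-difference equations}\label{secSystems}

Let $\hat y$ be as in Theorem~\ref{thA}. We fix $p$ so that all the formal series in this section belong to $\K_p$. The shifts generate a free abelian group, of rank $g$ say. After a translation of $w$, they are all combinations, with nonnegative coefficients, of the elements of a basis of this group. The derivation and the shifts by the basis elements generate a commutative monoid $\cT\simeq\N_0^{g+1}$. We call the symbols $ty_l$, with $t\in\cT$, \emph{jets}.

\subsection{The ideal of a formal solution}

Let $\cO$ be the ring of functions of finitely many jets which are admissible at $\hat y$. Let $\fp$ be the ideal of those which vanish at $\hat y$. The monoid $\cT$ acts on $\cO$ and preserves $\fp$. By Lemma~\ref{lemImplicit}(ii), $\Bbbk=\cO/\fp$ is a subfield of $\K_p$.

A set of jets is \emph{free} if no nonzero element of $\fp$ involves only jets from that set. By Lemma~\ref{lemImplicit}(iii), if $A$ is free and $A\cup\{v\}$ is not, then $\fp$ contains an element $Y_v-h$, where $h$ involves only jets from $A$.

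\begin{lemma}\label{lemFinite}
There exist $G_1,\dots,G_s\in\fp$ such that $\fp$ is generated by the elements $tG_i$, $t\in\cT$.
\end{lemma}

\begin{proof}
Order the jets $ty_l$ by the length of $t$, then lexicographically in $t$, then by $l$. Call $v$ \emph{principal} if $\fp$ contains an element $Y_v-h$ in which $h$ involves only smaller jets. By the previous observation and induction, the jets which are not principal form a free set.

If $v$ is principal, so is $tv$, because $t(Y_v-h)=Y_{tv}-th$ and $th$ involves only jets smaller than $tv$. By Dickson's lemma, finitely many principal jets generate all the others under $\cT$. Let $G_1,\dots,G_s$ be their relations.

Given $G\in\fp$, use Lemma~\ref{lemImplicit}(i) to eliminate its largest principal jet modulo some $tG_i$, and repeat. We end with an element of $\fp$ which involves no principal jet, and which is therefore zero.
\end{proof}

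Choose a maximal set of unknowns, say $y_1,\dots,y_{n'}$, whose jets form a free set $A_0$. It may be empty. For each $l>n'$, add the jets of $y_l$ to $A_0$ one at a time, until the set ceases to be free. We obtain an element
$$H_l=Y_v-h\in\fp,$$
where $v$ is a jet of $y_l$, and $h$ involves only jets of $y_1,\dots,y_{n'}$ and other jets of $y_l$.

Let $\mathcal R$ be the ring of operators $\sum a_tt$ with $a_t\in\Bbbk$. Comparing leading terms, we see that it has no zero divisors. The linearization of $G\in\fp$ at $\hat y$ is an element $\dd G\in\mathcal R^n$. We have $\dd(tG)=t\,\dd G$, and $\dd(HG)=H(\hat y)\,\dd G$ for $H\in\cO$. Let $\dd''G\in\mathcal R^{n-n'}$ consist of the components of index $l>n'$. The only nonzero component of $\dd''H_l$ is that of index $l$, which we call $L_l$.

\begin{lemma}\label{lemSquare}
\begin{enumerate}[(i)]
\item If $G\in\fp$ and $\dd''G=0$, then $G\in\fp^2$.
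\item For every $G\in\fp$ there are operators $Q$ and $Q_l$, with coefficients in $\cO$, such that $Q$ does not vanish at $\hat y$ and
$$QG-\sum_{l>n'}Q_lH_l\in\fp^2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Add to $A_0$ as many of the jets occurring in $G$ as possible, keeping a free set $A$. Each remaining jet $v$ of $G$ has a relation $Y_v-h_v\in\fp$, with $h_v$ involving only jets from $A$. By Lemma~\ref{lemImplicit}(i) and the freeness of $A$, we have $G=\sum_vc_v(Y_v-h_v)$ with $c_v\in\cO$. Now $c_v(\hat y)=\partial G/\partial Y_v(\hat y)$, and this is zero because $v\notin A_0$. So $c_v\in\fp$.

(ii) The operators of order at most $m$ form a left vector space over $\Bbbk$ of dimension $(1+o(1))m^{g+1}/(g+1)!$. Consider the linear map
$$(Q,(Q_l)_{l>n'})\longmapsto Q\,\dd''G-\sum_lQ_l\,\dd''H_l.$$
It sends $n-n'+1$ operators of order at most $m$ to $n-n'$ operators of order at most $m+C$. For large $m$ it has a nonzero kernel. In a nonzero element of the kernel we have $Q\ne0$, since otherwise $Q_lL_l=0$ for all $l$. Lift the coefficients to $\cO$ and apply (i).
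\end{proof}

\subsection{The approximation theorem}

\begin{proof}[Proof of Theorem~\ref{thA}]
For $l\le n'$, let $\tilde y_l$ be the truncation of $\hat y_l$ at degree $-M$, with $M$ large. Put $\tilde y'=(\tilde y_1,\dots,\tilde y_{n'})$. For $l>n'$, consider the map
$$u\longmapsto u-L_l^{-1}H_l(\tilde y',\hat y_l+u).$$
By Lemma~\ref{lemIndicial} and Taylor's formula, there is a constant $C$ such that, for large $M$, this map preserves the set of series of degree at most $C-M$ and lowers the degree of differences in that set. Its fixed point gives a series $\tilde y_l$ with
$$H_l(\tilde y',\tilde y_l)=0,\qquad\deg(\tilde y_l-\hat y_l)\le C-M.$$
This is an equation in the single unknown $y_l$, given by a nonzero admissible function. By Theorem~\ref{thB}, $\tilde y_l$ is multisummable.

It remains to see that $\tilde y$ solves the original system. Put $g_i=G_i(\tilde y)$, so that $\deg g_i\le C-M$. By Lemmas~\ref{lemFinite} and~\ref{lemSquare}(ii), there are identities in $\cO$ of the form
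$$Q_iG_i=\sum_lQ_{il}H_l+\sum c\,(tG_j)(t'G_{j'}),\qquad1\le i\le s,$$
where the sums are finite and $Q_i$ does not vanish at $\hat y$. For large $M$ they may be evaluated at $\tilde y$, and the terms containing $H_l$ disappear.

Suppose that not all the $g_i$ are zero, and let $g_i$ have the largest degree $d$. By Lemma~\ref{lemIndicial}, for large $M$ the left-hand side has degree $d+\deg Q_i(\hat y)$. The right-hand side has degree at most $2d+C'$, with $C'$ independent of $M$. This is impossible for large $M$, since $d\le C-M$. So every $g_i$ is zero.

Each $F_e$ belongs to $\fp$, so it is a finite combination of the $tG_i$. Hence it vanishes at $\tilde y$ for large $M$. The statement on the sums was observed after Definition~\ref{defAdm}.
\end{proof}

\begin{coro}
\begin{enumerate}[(i)]
\item Multisummable series form a field. A finite system of polynomial differential-difference equations and inequations over this field, with real shifts, has a multisummable solution as soon as it has a solution in $\K$.
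\item A formal solution of \eqref{eqSystem} which is isolated in the topology given by the degree is multisummable.
\item Every formal solution of an admissible system of either of the forms
$$y'(w)=F\big(w,y(w+\tau_0),\dots,y(w+\tau_J)\big),\qquad y(w+1)=F(w,y(w)),$$
where $y$ is a vector and the $\tau_j$ are real, is multisummable.
\end{enumerate}
\end{coro}

\begin{proof}
Inverses exist by Lemma~\ref{lemImplicit}(ii), and inequations are preserved by close approximation. So (i) and (ii) follow from Theorem~\ref{thA}.

In (iii), consider the terms of highest order in the derivation or in the shift, respectively. They show that the linearizations of the $n$ equations are left independent over $\mathcal R$. By Lemma~\ref{lemSquare}(i), their images in $\mathcal R^{n-n'}$ are also independent. The dimension count in Lemma~\ref{lemSquare}(ii) then forces $n'=0$. So each $\hat y_l$ solves the scalar equation $H_l=0$, and Theorem~\ref{thB} applies.
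\end{proof}

\subsection{The condition on the sequence}

By Remark~\ref{remM}, the coefficients in our theorems may be $\M$-summable whenever \eqref{eqLimit} holds. This is strictly weaker than admitting a nonzero proximate order, but it fails for some strongly regular sequences~\cite{JSS}. We finish by showing that, without it, even the classical summation of a linear equation may have no continuous extension to $\M$-summable data.

\begin{exam}
Let $\M$ be logarithmically convex, with $m_n\to\infty$ and $\omega(\M)<1$, and suppose that the limit in \eqref{eqLimit} does not exist. A root of the sequence in the last example of~\cite{JSS} has these properties. Choose $\gamma$ and a rational $k>1$ with
$$\omega(\M)<\gamma<\frac1k<\limsup_{n\to\infty}\frac{\log m_n}{\log n},$$
and let $a=e^{i\epsilon}$ with $0<\epsilon<(1-k\gamma)\pi/2$. Functions with $\M$-asymptotics in $S_\gamma=\{|\vt|<\pi\gamma/2\}$ are determined by their expansions~\cite{LMS,JKLS}.

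Let $f_\zeta=1/(w-\zeta)$, where $\zeta$ tends to infinity along a ray with $\pi\gamma/2<\arg\zeta<(\pi/2-\epsilon)/k$. The formal solution of $y'+akw^{k-1}y=f_\zeta$ is $k$-summable in direction $0$. Its sum is
$$y_\zeta(w)=-\int_w^{\infty e^{i\pi/(2k)}}e^{a(t^k-w^k)}f_\zeta(t)\,dt,$$
where $w$ is large and the path stays in $|t|>|\zeta|$. Continue $y_\zeta$ along the real axis to $w=1$, and move the path across $\zeta$. The residue shows that $|y_\zeta(1)|\ge\exp(c|\zeta|^k)$ for large $\zeta$, with $c>0$.

On the other hand, the remainder of order $n$ of $f_\zeta$ in $S_\gamma$ is $O(|\zeta|^nr^{-n})$. So, for any fixed $A$, the best constant $C$ in its $\M$-asymptotic estimates is $O(\sup_n|\zeta|^n/(A^nM_n))$. For $|\zeta|=Am_n$ this supremum is at most $(m_n/m_0)^n$. Along a suitable sequence of indices, this is $\exp(o(|\zeta|^k))$. Hence $f\mapsto y(1)$ is unbounded on the unit ball of each of the Banach spaces defining the class.
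\end{exam}

\begin{rema}
Theorem~\ref{thA} uses the commutativity of the shifts, both in Dickson's lemma and in the dimension count. We do not know whether it holds for the noncommuting arguments of Theorem~\ref{thB}. The reality of the shifts is used in Lemmas~\ref{lemZeros} and~\ref{lemWeight}, and our method says nothing about shifts which do not lie on a line.
\end{rema}

\end{document}
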